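# The singularity category of a Bäckström order via Tor against the radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei described the singularity category of a Bäckström order $\Lambda$ as the category of finitely generated projective modules over a von Neumann regular algebra. We give a short proof that starts from the definition of the singularity category. The idea is that a morphism in this category is the same thing as a compatible family of maps on $\operatorname{Tor}_n^\Lambda(-,\operatorname{rad}\Lambda)$ for large $n$. The proof does not use the Buchweitz–Keller–Vossieck stabilization theorem. It also applies to Bäckström rings that are not orders.

## 1. Introduction

Modules are right modules. We write $\operatorname{mod}$ and $\operatorname{proj}$ for the finitely generated and the finitely generated projective modules, and
$$\mathrm D_{\rm sg}(\Lambda)=\mathrm D^b(\operatorname{mod}\Lambda)/\mathrm K^b(\operatorname{proj}\Lambda).$$
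For a ring $E$ and an $E$-bimodule $B$, put
$$V(E,B)=\varinjlim_{i\ge0}\operatorname{End}_E(B^{\otimes i}),\qquad K(E,B)=\varinjlim_{i\ge1}\operatorname{Hom}_E(B^{\otimes i},B^{\otimes (i-1)}),$$
with transition maps $a\mapsto a\otimes B$. Composition makes $V(E,B)$ a ring and $K(E,B)$ a bimodule over it.

A triangulation is *trivial* if every distinguished triangle is isomorphic to a finite direct sum of rotations of triangles $X\xrightarrow{1}X\to0\to X[1]$.

Let $R$ be a complete discrete valuation ring. A *Bäckström order* is an $R$-order $\Lambda$ with a hereditary overorder $\Gamma$ such that $\operatorname{rad}\Lambda=\operatorname{rad}\Gamma$. Let $\mu:\Gamma\otimes_R\Lambda\to\Gamma$ be multiplication, and put
$$D=\underline{\operatorname{End}}_\Lambda(\Gamma),\qquad M=\underline{\operatorname{Hom}}_\Lambda(\Gamma,\operatorname{Ker}\mu).$$
Underlining means that we work modulo maps factoring through projective $\Lambda$-modules. The ring $D$ acts on $M$ on the right by composition, and on the left through the syzygy functor $\Omega$.

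**Theorem A** (Wei [10, Theorems 1.3 and 4.4]). *For a Bäckström order, $V(D,M)$ is a von Neumann regular algebra, and there are triangle equivalences*
$$(\mathrm D_{\rm sg}(\Lambda),[1])\simeq\mathcal S(\underline{\operatorname{mod}}\,\Lambda,\Omega)\simeq\big(\operatorname{proj}V(D,M),\ -\otimes_{V(D,M)}K(D,M)\big).$$
*The triangulations are trivial.*

Here $\mathcal S$ is the stabilization, whose definition is recalled in §5.

### Previous work

Wei's proof follows Chen's proof [2] of the analogous theorem for artin algebras with radical square zero. It rests on the theorem of Buchweitz [1] and Keller–Vossieck [8] that $\mathrm D_{\rm sg}(\Lambda)$ is the stabilization of the left triangulated category $\underline{\operatorname{mod}}\,\Lambda$. A detailed proof of that theorem is given in §§2–4 of Chen's survey [3].

Wei then analyses the stable category, obtains idempotent completeness from the Krull–Schmidt property, and uses the module theory of von Neumann regular rings to determine the triangles. The account of Bäckström orders in [3, §5] also goes through stabilization. For artinian rings there are related descriptions by Leavitt rings [4, 9] and by dg methods [7, §8]. I know of no earlier proof of Theorem A that avoids the stabilization theorem.

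### What is new

The known approach constructs a functor *into* the Verdier quotient, and must show that every fraction comes from a map of syzygies. We use a homological functor, $\operatorname{Tor}^\Lambda_*(-,\operatorname{rad}\Lambda)$, to map *out of* the quotient. The universal property then takes care of the fractions, and fullness and faithfulness each follow by lifting maps from projective modules.

This proves the following more general and more explicit statement, with no use of stable or left triangulated categories.

**Theorem B.** *Let $\Lambda\subseteq\Gamma$ be semiperfect rings with the same Jacobson radical $J$. Assume that $\Lambda$ is right noetherian, and that $\Gamma$ is right hereditary and finitely generated as a right $\Lambda$-module. Put*
$$T=\Gamma/J,\qquad N=\operatorname{Ker}\big(\Gamma\otimes_\Lambda J\xrightarrow{\rm mult}J\big).$$
*Then $N$ is a $T$-bimodule, the ring $V=V(T,N)$ is von Neumann regular, and*
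$$X\longmapsto\varinjlim_n\operatorname{Hom}_T\big(N^{\otimes(n+1)},\operatorname{Tor}_n^\Lambda(X,J)\big)$$
*is a triangle equivalence $(\mathrm D_{\rm sg}(\Lambda),[1])\to(\operatorname{proj}V,\ -\otimes_VK(T,N))$. The triangulations are trivial.*

These rings $\Lambda$ are Drozd's Bäckström rings [5], under finiteness assumptions. Besides Bäckström orders, they include the finite dimensional nodal, gentle and skew-gentle algebras [5, Examples 2.3]. Singularity categories were already known in special cases, for instance for gentle algebras [6].

Theorem B is proved in §§2–4, and §5 deduces all of Theorem A, including the equivalence with $\mathcal S$.

Three ingredients are borrowed, and all are proved again here. Parts (a) and (b) of Lemma 1 are versions of observations in [10, §3.3]. The truncation isomorphism (3) goes back to [1]. The chain argument in Step 2 of §4 is Chen's [2, §2].

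### Background used

We use only textbook facts: projective covers over semiperfect rings, projective resolutions of complexes, and the following.

* The Verdier quotient $\mathrm D_{\rm sg}(\Lambda)$ is the localization of $\mathrm D^b(\operatorname{mod}\Lambda)$ at the maps $s$ with perfect cone. Each of its morphisms has the form $s^{-1}f$.
* *Additivity.* A natural transformation of additive functors that is invertible at $G$ is invertible on $\operatorname{add}G$, the category of summands of finite direct sums of copies of $G$.

Complexes are indexed homologically. We take $P[1]_n=P_{n-1}$ with the *same* differential. Multiplication by $(-1)^n$ in degree $n$ identifies this functor with the usual suspension.

## 2. Syzygies

In §§2–4 we assume the hypotheses of Theorem B. The ring $T$ is semisimple. For a $\Lambda$-module $X$ write
$$\overline X=X/XJ,\qquad \tau(X)=\operatorname{Ker}(X\otimes_\Lambda J\to X).$$
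Thus $N=\tau(\Gamma)$.

If $P\in\operatorname{proj}\Lambda$, then $\tau(P)=0$. So $PJ=P\otimes_\Lambda J$ is a $\Gamma$-module by the rule $(xj)\gamma=x(j\gamma)$, and every map $P\to P'$ in $\operatorname{proj}\Lambda$ restricts to a $\Gamma$-linear map $PJ\to P'J$. We write $\Omega X$ for the kernel of a projective cover $p:P\to X$ over $\Lambda$.

**Lemma 1.** *Let $\alpha:Q\to Q'$ be a morphism in $\operatorname{proj}\Gamma$.*

(a) *If $\overline\alpha=0$, then $\alpha$ factors through a module in $\operatorname{proj}\Lambda$.*

(b) *If $X\in\operatorname{mod}\Lambda$ is a $\Lambda$-submodule of a $\Gamma$-module, then $\Omega X$ is a $\Gamma$-submodule of $PJ$ and lies in $\operatorname{proj}\Gamma$.*

(c) *We have $JN=NJ=0$, and there are isomorphisms of $T$-modules*
$$\overline{\Omega Q}\cong\tau(Q)\cong\overline Q\otimes_TN.$$
*They identify $\overline{\Omega\alpha}$, $\tau(\alpha)$ and $\overline\alpha\otimes N$, where $\Omega\alpha$ is the restriction of any lift of $\alpha$ to the projective covers.*

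*Proof.* (a) A $\Gamma$-linear surjection $\Gamma^r\to Q'$ maps $J^r$ onto $Q'J$, which contains the image of $\alpha$. Since $Q$ is projective over $\Gamma$, the map $\alpha$ factors as $Q\to J^r\subseteq\Lambda^r\to Q'$.

(b) Let $X\subseteq W$, where $W$ is a $\Gamma$-module. The restriction $p:PJ\to W$ is $\Gamma$-linear, since $p(x(j\gamma))=p(x)j\gamma=p(xj)\gamma$. Its kernel is $\Omega X$, because $\Omega X\subseteq PJ$. Now $PJ$ is a summand of some $J^r\subseteq\Gamma^r$, and $\Gamma$ is right hereditary, so $\Omega X$ is projective over $\Gamma$. It is finitely generated because $\Lambda$ is right noetherian.

(c) Let $p:P\to Q$ be the projective cover. Right exactness of the tensor product gives
$$Q\otimes_\Lambda J\cong PJ/(\Omega Q)J$$
as $\Gamma$-modules. Under this isomorphism the multiplication map to $Q$ is induced by $p$. Its kernel $\tau(Q)$ is therefore $\Omega Q/(\Omega Q)J$. Taking $Q=\Gamma$ gives $NJ=0$.

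For $a\in J$ and $x=\sum\gamma_i\otimes j_i\in N$ we have $a\gamma_i\in\Lambda$, so $ax=1\otimes a\sum\gamma_ij_i=0$. Thus $JN=0$.

Applying the exact functor $Q\otimes_\Gamma-$ to $0\to N\to\Gamma\otimes_\Lambda J\to\Gamma$ now gives
$$\tau(Q)\cong Q\otimes_\Gamma N=\overline Q\otimes_TN.$$
This isomorphism is natural in $Q$. The first one is induced by $p\otimes J$, so it is compatible with every lift of $\alpha$. ∎

## 3. Morphisms in the singularity category

Represent each object of $\mathrm D^b(\operatorname{mod}\Lambda)$ by a complex $P$ in $\operatorname{proj}\Lambda$ with $P_n=0$ for $n\ll0$. Morphisms in $\mathrm D^b(\operatorname{mod}\Lambda)$ are then homotopy classes of chain maps.

Write $Z_n=\operatorname{Ker}(P_n\to P_{n-1})$, and $Z'_n$ for the same module of a second complex $P'$. We choose the resolutions minimal in large degrees, so that $P_{n+1}\to Z_n$ is a projective cover for $n\gg0$. Thus $Z_{n+1}=\Omega Z_n$. Since $Z_n$ embeds in some $\Lambda^r\subseteq\Gamma^r$, Lemma 1(b) shows that, for $n\gg0$, the module $Z_n$ is a projective $\Gamma$-submodule of $P_nJ$.

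From now on, $n$ is always large enough for the complexes in question.

Put $F_nP=H_n(PJ)=\operatorname{Tor}_n^\Lambda(P,J)$. The cycles of $PJ$ in degree $n$ are $Z_n$, and its boundaries are $Z_nJ$. With Lemma 1(c), this gives
$$F_nP=\overline{Z_n},\tag{1}$$
$$F_{n+1}P\cong F_nP\otimes_TN.\tag{2}$$

Let $t:P\to P_{>n}$ be the projection onto the terms of degree greater than $n$. Its kernel is a bounded complex of projectives, and $P_{>n}$ is a projective resolution of $Z_n[n+1]$. Hence we have an isomorphism
$$\pi:P\xrightarrow{\ \sim\ }Z_n[n+1]\quad\text{in }\mathrm D_{\rm sg}(\Lambda).\tag{3}$$
All of (1), (2) and (3) are natural with respect to chain maps.

**Proposition 2.** *The functors $F_n$ induce isomorphisms*
$$F:\operatorname{Hom}_{\mathrm D_{\rm sg}(\Lambda)}(P,P')\xrightarrow{\ \sim\ }\varinjlim_n\operatorname{Hom}_T(F_nP,F_nP'),$$
*where the transition maps are $a\mapsto a\otimes N$, using (2). These isomorphisms respect composition and shift. The inverse sends $a:\overline{Z_n}\to\overline{Z'_n}$ to $\pi'^{-1}\circ\alpha[n+1]\circ\pi$, for any $\Gamma$-linear lift $\alpha:Z_n\to Z'_n$ of $a$.*

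*Proof.* The right-hand sides are the morphism groups of a category, with termwise composition. By naturality of (2), the rule $f\mapsto(F_nf)_{n\gg0}$ is an additive functor from $\mathrm D^b(\operatorname{mod}\Lambda)$ to this category. It respects shift, as $F_n(P[1])=F_{n-1}P$.

If $s$ has perfect cone, the long exact Tor sequence shows that $F_ns$ is invertible for $n\gg0$. So the functor descends to a functor $F$ on $\mathrm D_{\rm sg}(\Lambda)$.

*Injectivity.* Suppose $F(s^{-1}f)=0$, where $f$ is a chain map. Then $F_nf=0$ for some large $n$. By (1) and Lemma 1(a), the map that $f$ induces on $Z_n$ factors through a projective $\Lambda$-module. By (3), $f=0$ in $\mathrm D_{\rm sg}(\Lambda)$.

*Surjectivity.* Given $a$, a lift $\alpha$ exists because $Z_n$ is projective over $\Gamma$. Lift $\alpha$ in turn to a map of resolutions $g:P_{>n}\to P'_{>n}$. Then
$$\pi'^{-1}\circ\alpha[n+1]\circ\pi=t'^{-1}gt.$$
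The maps $t$ and $t'$ are identities in large degrees. By Lemma 1(c), the map $g$ induces $a\otimes N^{\otimes r}$ on $\overline{Z_{n+r}}$ for all $r\ge1$. So $F(t'^{-1}gt)$ is the class of $a$. ∎

## 4. Proof of Theorem B

In this section $\operatorname{Hom}$, $\operatorname{End}$ and $\operatorname{add}$ refer to $\mathrm D_{\rm sg}(\Lambda)$. Call a morphism in an additive category *split* if it is isomorphic to one of the form
$$\begin{pmatrix}1&0\\0&0\end{pmatrix}:L\oplus L_1\longrightarrow L\oplus L_2 .$$

**Step 1. Every morphism of $\mathrm D_{\rm sg}(\Lambda)$ is split.**

Represent the morphism by $a:\overline{Z_n}\to\overline{Z'_n}$. Since $T$ is semisimple, $a$ has the displayed form for suitable $T$-modules $L,L_1,L_2$. The modules $Z_n$ and $Z'_n$ are projective covers over $\Gamma$ of $\overline{Z_n}$ and $\overline{Z'_n}$. By uniqueness of projective covers, the same matrix on the covers of $L,L_1,L_2$ gives a split lift $\alpha$ of $a$. By Proposition 2, our morphism is isomorphic to $\alpha[n+1]$, so it is split.

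It follows that every morphism $u$ has a kernel and satisfies $u=uvu$ for some $v$. It also follows that the triangulation is trivial. Indeed, a distinguished triangle is determined up to isomorphism by its first map, and a split map is the direct sum of $1_L$, $L_1\to0$ and $0\to L_2$.

**Step 2. $\mathrm D_{\rm sg}(\Lambda)=\operatorname{add}\Gamma$.**

Put $\mathcal A_m=\operatorname{add}(\Gamma[m])$ for $m\in\mathbb Z$. By (3), every object lies in some $\mathcal A_m$.

For $i\ge0$ we have $\Gamma[-i]\cong\Omega^i\Gamma$, which is in $\operatorname{proj}\Gamma$ by Lemma 1(b). So $\mathcal A_{-1}\subseteq\mathcal A_0$, and shifting gives $\mathcal A_{m-1}\subseteq\mathcal A_m$ for all $m$.

The category $\mathcal A_{-i}$ depends only on which of the finitely many indecomposable projective $\Gamma$-modules occur in $\Omega^i\Gamma$. Hence one of the inclusions is an equality. By shifting, all of them are.

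**Step 3. The equivalence.**

Lemma 1(c) gives $\overline{\Omega^i\Gamma}=N^{\otimes i}$. So $F_n\Gamma=N^{\otimes(n+1)}$ and $F_n(\Gamma[1])=N^{\otimes n}$. Proposition 2 then gives
$$\operatorname{End}(\Gamma)=V,\qquad \operatorname{Hom}(\Gamma,\Gamma[1])=K:=K(T,N),$$
and the bimodule structure of $K$ becomes $vkw=v[1]\circ k\circ w$. By Step 1, $V$ is von Neumann regular.

By Proposition 2, the functor in Theorem B is $H=\operatorname{Hom}(\Gamma,-)$. By Step 2 and additivity, $H$ is fully faithful and takes values in $\operatorname{proj}V$. Every module in $\operatorname{proj}V$ is the kernel of an endomorphism $H(u)$ of some $V^r=H(\Gamma^r)$. By Step 1 the morphism $u$ has a kernel, and $H$ preserves kernels. Thus $H$ is an equivalence onto $\operatorname{proj}V$.

Finally, the natural map
$$H(X)\otimes_VK\longrightarrow H(X[1]),\qquad x\otimes k\longmapsto x[1]\circ k,$$
is invertible for $X=\Gamma$, and hence for all $X$. So $H$ identifies $[1]$ with $-\otimes_VK$, and it carries the trivial triangulation of $\mathrm D_{\rm sg}(\Lambda)$ to the trivial triangulation of $\operatorname{proj}V$. ∎

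## 5. Proof of Theorem A

Orders over a complete discrete valuation ring are noetherian and semiperfect, so Theorem B applies. It remains to rewrite its direct limits in Wei's notation. All identifications below are $R$-linear.

Let $Q,Q'\in\operatorname{proj}\Gamma$. Every $\Lambda$-linear map $\alpha:Q\to Q'$ is $\Gamma$-linear, because $c\Gamma\subseteq\Lambda$ for some nonzero $c\in R$ and $Q'$ is torsion-free. By Lemma 1(a), sending $\overline\alpha$ to the stable class of $\alpha$ therefore defines a surjection
$$\rho:\operatorname{Hom}_T(\overline Q,\overline{Q'})\longrightarrow\underline{\operatorname{Hom}}_\Lambda(Q,Q').$$
It respects composition, and $\rho(a\otimes N)=\Omega\rho(a)$ by Lemma 1(c). Since $\tau$ vanishes on projective $\Lambda$-modules,
$$\rho(\overline\alpha)=0\quad\Longrightarrow\quad\overline\alpha\otimes N=\tau(\alpha)=0.\tag{4}$$
So the kernel of $\rho$ is killed by the next transition map, and $\rho$ induces an isomorphism
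$$\varinjlim_i\operatorname{Hom}_T(\overline Q\otimes N^{\otimes i},\overline{Q'}\otimes N^{\otimes i})\ \cong\ \varinjlim_i\underline{\operatorname{Hom}}_\Lambda(\Omega^iQ,\Omega^iQ').\tag{5}$$

**The algebra and the bimodule.** The case $Q=Q'=\Gamma$ shows that $D=\Gamma/I$ for an ideal $I\supseteq J$, and (4) gives $IN=0$. By additivity,
$$\underline{\operatorname{Hom}}_\Lambda(Q,Q')=\operatorname{Hom}_D(Q/QI,\,Q'/Q'I),$$
and $\rho$ is reduction modulo $I$.

The module $\operatorname{Ker}\mu$ is a syzygy of $\Gamma$, so it is canonically stably isomorphic to $\Omega\Gamma$. Hence
$$M=\Omega\Gamma/(\Omega\Gamma)I=N/NI.$$
The left actions agree by the last assertion of Lemma 1(c), applied to left multiplications on $\Gamma$.

Since $IM=0$, reduction modulo $I$ takes $Y\otimes_TN$ to $(Y/YI)\otimes_DM$, naturally in the $T$-module $Y$. It therefore takes $N^{\otimes i}$ to $M^{\otimes i}$ and $a\otimes N$ to $\rho(a)\otimes M$. For $(Q,Q')=(\Gamma,\Gamma)$ and $(\Omega\Gamma,\Gamma)$, the isomorphism (5) now reads
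$$V(T,N)\cong V(D,M),\qquad K(T,N)\cong K(D,M).$$
These isomorphisms respect the algebra and bimodule structures, because $\rho$ respects composition. With Theorem B, this proves every assertion of Theorem A that does not involve $\mathcal S$.

**The stabilization.** The objects of $\mathcal S=\mathcal S(\underline{\operatorname{mod}}\,\Lambda,\Omega)$ are the pairs $(X,m)$ with $X\in\operatorname{mod}\Lambda$ and $m\in\mathbb Z$. The suspension raises $m$ by one, and
$$\operatorname{Hom}_{\mathcal S}\big((X,m),(X',m')\big)=\varinjlim_i\underline{\operatorname{Hom}}_\Lambda(\Omega^{i-m}X,\Omega^{i-m'}X').$$
The minimal resolution of $X[m]$ has $Z_n=\Omega^{n+1-m}X$ for large $n$. So (5) and Proposition 2 identify this group with $\operatorname{Hom}_{\mathrm D_{\rm sg}(\Lambda)}(X[m],X'[m'])$, compatibly with composition and suspension.

Thus $(X,m)\mapsto X[m]$ is a fully faithful functor commuting with suspension, and it is dense by (3). By Step 1, all morphisms in both categories are split. Both triangulations are therefore trivial, and the equivalence is a triangle equivalence. ∎

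## 6. A formula for the bimodule

The exact sequence $0\to N\to\Gamma\otimes_\Lambda J\to J\to0$ splits as a sequence of right $\Gamma$-modules, because $J$ is projective over $\Gamma$. Applying $-\otimes_\Gamma T$ gives an isomorphism of $T$-bimodules
$$N\cong\operatorname{Ker}\big(T\otimes_{\Lambda/J}J/J^2\xrightarrow{\rm mult}J/J^2\big).$$
So $\mathrm D_{\rm sg}(\Lambda)$ can be read off from the inclusion $\Lambda/J\subseteq\Gamma/J$ and the $T$-bimodule $J/J^2$, without computing a resolution.

For example, let $l/k$ be a finite field extension and $\Lambda=k+x\,l[[x]]\subseteq\Gamma=l[[x]]$. The formula gives $N=\operatorname{Ker}(l\otimes_kl\to l)$ at once. This is the bimodule computed in [10, Example 5.2].

## References

1. R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021 (manuscript, 1986).
2. X.-W. Chen, *The singularity category of an algebra with radical square zero*, Doc. Math. 16 (2011), 921–936.
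3. X.-W. Chen, *The singularity category via the stabilization*, arXiv:2511.15387.
4. X.-W. Chen and Z. Wang, *The singularity category as a stable module category*, arXiv:2509.01056.
5. Yu. Drozd, *Backström algebras*, Pacific J. Math. 323 (2023), 67–88.
6. M. Kalck, *Singularity categories of gentle algebras*, Bull. Lond. Math. Soc. 47 (2015), 65–74.
7. M. Kalck and D. Yang, *Relative singularity categories II: DG models*, arXiv:1803.08192.
8. B. Keller and D. Vossieck, *Sous les catégories dérivées*, C. R. Acad. Sci. Paris Sér. I Math. 305 (1987), 225–228.
9. S. P. Smith, *Category equivalences involving graded modules over path algebras of quivers*, Adv. Math. 230 (2012), 1780–1810.
10. H. Wei, *Singularity categories of Bäckström orders*, arXiv:2505.11220.
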